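\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}
\title[The orbifold-cone index by cutting and pasting]
{The index of anti-self-dual orbifold-cone metrics by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lock and Viaclovsky found the index of the deformation complex of an
anti-self-dual metric with cone angle $2\pi/p$ along a surface, using
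Kawasaki's orbifold index theorem and the curvature formulas of Atiyah and
LeBrun. We give a short proof that needs neither of these results and no
equivariant characteristic classes. Excision and the classification of surfaces
reduce the formula to a count of conformal Killing fields on three finite
quotients of $S^4$ and $\mathbb{CP}^2$.
\end{abstract}
\maketitle

\section{Introduction}

This note is about four-dimensional metrics that are singular along a surface
in the following way. Fix an integer $p\geq 2$, let $\ZZ_p$ be the group of
$p$th roots of unity, and let
\[
\Gamma_1=\{1\}\times\ZZ_p,\qquad \Gamma_2=\ZZ_p\times\ZZ_p
\]
act diagonally on $\CC^2$.

\begin{definition}[\cite{LV}]
Let $\Sigma$ be a closed surface embedded in a closed oriented four-manifold
$M$. An \emph{orbifold-cone metric} on $(M,\Sigma)$ with cone angle $2\pi/p$ is
a metric on $M\setminus\Sigma$ which, around each point of $\Sigma$, is the
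quotient by $\Gamma_1$ of a smooth invariant metric on a ball in $\CC^2$, with
$\Sigma$ corresponding to $\{z_2=0\}$.
\end{definition}

The surface may be disconnected or non-orientable. Its self-intersection
$[\Sigma]^2$ is its normal Euler number, the signed count of zeros of a generic
normal field. The signs are taken using local orientations of $\Sigma$ and of
its normal bundle that together give the orientation of $M$.

An anti-self-dual metric, one with $W^+=0$, has an elliptic deformation complex
\begin{equation}\label{complex}
\Gamma(T^*M)\overset{\K}{\longrightarrow}\Gamma(S^2_0(T^*M))
\overset{\D^+}{\longrightarrow}\Gamma(S^2_0(\Lambda^2_+)).
\end{equation}
Here $\K$ is the conformal Killing operator and $\D^+$ is the linearization of
$W^+$. We write $H^i$ for its cohomology and
$Ind^{ASD}=\dim H^0-\dim H^1+\dim H^2$ for its index. For a self-dual metric,
$Ind^{SD}$ is defined in the same way from $W^-$ and $\Lambda^2_-$. In the
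orbifold-cone case, smoothness of sections is understood in the orbifold charts.
For smooth metrics there is Singer's formula \cite{KK}:
\begin{equation}\label{smooth}
Ind^{ASD}(M,g)=\tfrac12\big(15\chi(M)+29\tau(M)\big).
\end{equation}
Lock and Viaclovsky extended it as follows.

\begin{theorem}[Lock--Viaclovsky \cite{LV}]\label{main}
Suppose that $g$ is an orbifold-cone metric on $(M,\Sigma)$ with cone angle
$2\pi/p$, $p\geq2$. In the anti-self-dual case,
\begin{equation}\label{asd}
Ind^{ASD}(M,g)=\tfrac12\big(15\chi(M)+29\tau(M)\big)-4\chi(\Sigma)-4[\Sigma]^2,
\end{equation}
and in the self-dual case,
\begin{equation}\label{sd}
Ind^{SD}(M,g)=\tfrac12\big(15\chi(M)-29\tau(M)\big)-4\chi(\Sigma)+4[\Sigma]^2.
\end{equation}
\end{theorem}

\begin{remark}
The definition in \cite{LV} also admits $p=1$, but that value has to be excluded
from the theorem. The metric is then smooth and \eqref{smooth} applies. For
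instance, the round $S^4$ has index $15$, whereas \eqref{asd} with a great
$2$-sphere would give $7$.
\end{remark}

The proof in \cite{LV}, the only earlier one we know, starts from Kawasaki's
theorem \cite{Kaw}. It expands the equivariant Chern characters of the symbol
and of the Thom class along $\Sigma$, sums their quotient over the group, and
evaluates the remaining curvature integrals by the formulas of Atiyah--LeBrun
\cite{AL}. The dependence on $p$ cancels at the end.

None of these steps is needed here. We show by cutting and pasting that the
difference of the two sides of \eqref{asd} is controlled by $[\Sigma]^2$, and
then check that it vanishes in one example. Non-orientable surfaces need no
separate argument, and the index is independent of $p$ because three
centralizers are. Besides standard elliptic theory and the classification of
surfaces, we quote only results about smooth manifolds: the ellipticity of
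\eqref{complex}, the Atiyah--Singer theorem with its consequence \eqref{smooth},
and the vanishing of $H^2$ for the standard metrics on $S^4$ and $\CPb$.

Both halves of the method have precedents. Viaclovsky \cite{V} found the
correction terms at isolated ADE singularities from examples, after using
Kawasaki's theorem to show that they are universal. Atiyah and LeBrun
\cite[Section 3]{AL} approach their signature formula through global quotients.
Kronheimer and Mrowka \cite{KM1,KM2} use excision and model examples for
instantons singular along a surface, and Gordon \cite{Gor} proves the
four-dimensional $G$-signature theorem by elementary topology. Excision itself
is classical; see \cite[Section 7.1]{DK}, and \cite{Far} for Dirac operators on
orbifolds. The proof of it below is the known cutoff argument, as in \cite{Bun}.
What we add is the reduction of Theorem \ref{main} to three explicit quotients.

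Section \ref{cut} describes how the index behaves under cutting and pasting.
Section \ref{models} treats the three quotients, and Section \ref{index} proves
the theorem.

\section{Analysis of cutting and pasting}\label{cut}

All orbifolds below are smooth, oriented and four-dimensional. They need not be
connected.

\subsection{The index of an arbitrary metric}
Pasting does not preserve anti-self-duality, so let $g$ be any metric on a closed
orbifold $X$. Let $\D^+$ be the linearization of $W^+$ followed by projection to
$S^2_0(\Lambda^2_+)$, and put
\[
F=(\K^*,\D^+):L^2_2(S^2_0(T^*X))\longrightarrow
L^2_1(T^*X)\oplus L^2(S^2_0(\Lambda^2_+)).
\]
At each point the principal symbols of $\K$ and $\D^+$ are the Euclidean ones,
and these form a short exact sequence at every nonzero covector
\cite[Section 2]{KK}. So $F$ is elliptic, of mixed order. Elliptic estimates and
Rellich's lemma hold in orbifold charts, hence $F$ is Fredholm. Set
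\[
I(X)=\dim\coker F-\dim\ker F.
\]
This does not depend on $g$, since any two metrics are joined by a path. If $g$
is anti-self-dual, then $\D^+\K=0$, and Hodge theory gives $\ker F\cong H^1$ and
$\coker F\cong H^0\oplus H^2$. In that case $I(X)=Ind^{ASD}$.

For every closed oriented manifold $M$ we have
\begin{equation}\label{IM}
I(M)=\tfrac12\big(15\chi(M)+29\tau(M)\big).
\end{equation}
Indeed, the symbol is associated to the oriented frame bundle, so the
Atiyah--Singer theorem makes $I(M)$ a universal linear combination of $\chi(M)$
and $\tau(M)$ \cite[Proposition 2.17]{AS}. Formula \eqref{smooth} for $S^4$ and
$\CPb$ fixes the coefficients.

\subsection{Excision}
When one piece of an orbifold is exchanged for another, the change in $I$ does
not depend on the rest of the orbifold.

\begin{lemma}\label{excision}
Let $A,A'$ be compact orbifolds with boundary $Y$, and let $B,B'$ be compact
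orbifolds with boundary $\overline Y$. Then
\[
I(A\cup B)-I(A\cup B')=I(A'\cup B)-I(A'\cup B').
\]
\end{lemma}

\begin{proof}
Choose metrics on the four pieces that are products near the boundary and agree
on $Y$. All four unions then contain the same neck $Y\times[-1,1]$. Take smooth
functions $\phi,\psi$ on $[-1,1]$ with $\phi^2+\psi^2=1$, such that $\phi=1$
near the end facing $A$ or $A'$, and $\psi=1$ near the other end. Extend them by
constants. For sections $u$ over $A\cup B$ and $v$ over $A'\cup B'$, the formula
\[
U(u,v)=(\phi u+\psi v,\ \phi v-\psi u)
\]
defines a pair of sections over $A\cup B'$ and $A'\cup B$. On each of the Sobolev
spaces involved $U$ is an isomorphism, with inverse
$(s,t)\mapsto(\phi s-\psi t,\ \psi s+\phi t)$. The entries of $FU-UF$ are, up to
sign, $[F,\phi]$ and $[F,\psi]$. These have lower order than $F$ in each
component, so they are compact. Hence $F$ has the same index on
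$(A\cup B)\sqcup(A'\cup B')$ as on $(A\cup B')\sqcup(A'\cup B)$.
\end{proof}

\subsection{Connected sums}
Let $X$ be a closed orbifold whose nontrivial local groups are $\Gamma_1$ or
$\Gamma_2$. Identify $\CC/\ZZ_p$ with $\CC$ by
\begin{equation}\label{unwrap}
re^{i\theta}\mapsto re^{ip\theta}.
\end{equation}
This shows that the underlying space of $X$ is a manifold $M$, and that the
singular set is an immersed surface, with a double point wherever the group is
$\Gamma_2$. The Euler characteristics, the signature and the normal Euler number
are topological invariants, so the choice of smoothing will not matter.

Take two points of $X$ with the same group $\Gamma\in\{\Gamma_1,\Gamma_2\}$, and
disjoint oriented charts $B^4/\Gamma$ around them. The reflection
\[
\rho(z_1,z_2)=(\bar z_1,z_2)
\]
normalizes $\Gamma$ and reverses orientation. The \emph{sum} $X^\#$ at these
points is formed by deleting the two balls and identifying their boundaries by
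$\rho$. The points may lie in the same component of $X$. We let $\Gamma$ act on
$S^4\subset\CC^2\oplus\RR$ through $\CC^2$.

\begin{lemma}\label{sum}
Passing from $X$ to $X^\#$ lowers $I(X)$ by $I(S^4/\Gamma)$ and lowers $I(M)$ by
$15$. It attaches one tube to the singular surface if $\Gamma=\Gamma_1$, and two
if $\Gamma=\Gamma_2$. It does not change the normal Euler number.
\end{lemma}

\begin{proof}
In Lemma \ref{excision}, let $B$ be the two balls, $A$ their complement,
$A'=\overline B$, and $B'$ the cylinder $(S^3/\Gamma)\times[0,1]$, attached by
$\rho$ at one end. Then $A\cup B=X$ and $A\cup B'=X^\#$. Also $A'\cup B$ is two
copies of $S^4/\Gamma$, and $A'\cup B'$ is one copy, because $\rho$ extends over
the ball. This proves the first claim.

The map \eqref{unwrap} preserves radii and commutes with conjugation, so on $M$
the operation is an ordinary connected sum or self-sum. This lowers $\chi(M)$ by
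$2$ and preserves $\tau(M)$, so it lowers \eqref{IM} by $15$. In each ball the
singular set consists of one or both coordinate discs, and each disc is replaced,
together with its partner in the other ball, by a tube. Choose the normal field
to be the constant $(0,1)$ along the discs $\{z_2=0\}$, and $(1,0)$ along the
discs $\{z_1=0\}$ if these are present. As $\rho$ fixes both vectors, the field
extends over the tubes without new zeros.
\end{proof}

\section{Three quotients}\label{models}

Let $\Gamma_2$ act on $\CPb$ through the last two homogeneous coordinates.

\begin{proposition}\label{three}
For every $p\geq2$,
\[
I(S^4/\Gamma_1)=7,\qquad I(S^4/\Gamma_2)=3,\qquad I(\CPb/\Gamma_2)=2.
\]
\end{proposition}

\begin{proof}
The round metric on $S^4$ and the Fubini--Study metric on $\CPb$ are
anti-self-dual with $H^2=0$ \cite{Itoh}; see also \cite[Section 1.1]{GG}. Their
spaces $H^0$ of conformal Killing fields are $\so(5,1)$ and $\mathfrak{su}(3)$.
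(On $\CPb$ conformal maps are isometries, since $|W|$ is a nonzero constant.)
The dimensions $15$ and $8$ equal the indices \eqref{smooth}, so $H^1=0$ as well.
Sections on a finite quotient are the invariant sections upstairs. The index of
the quotient is therefore the dimension of the centralizer of the group in $H^0$.

Write $\RR^{5,1}=\RR^{1,1}\oplus\CC\oplus\CC$. Since $p\geq 2$, the centralizer
of $\Gamma_1$ in $\so(5,1)$ is $\so(3,1)\oplus\so(2)$, and that of $\Gamma_2$ is
$\so(1,1)\oplus\so(2)\oplus\so(2)$. On $\CC^3$ the group $\Gamma_2$ acts by three
distinct characters, so its centralizer in $\mathfrak{su}(3)$ consists of the
diagonal matrices. The dimensions are $7$, $3$ and $2$.
\end{proof}

\section{The index}\label{index}

Call a closed orbifold $X$ a \emph{cone orbifold} if its only nontrivial local
group is $\Gamma_1$. With $(M,\Sigma)$ the underlying pair, put
\[
\delta(X)=I(X)-I(M)+4\chi(\Sigma)+4[\Sigma]^2.
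\]
This is additive under disjoint unions. By \eqref{IM}, our task is to show that
it vanishes.

\subsection{Reduction to the self-intersection}

\begin{proposition}\label{reduce}
Let $X_1,X_2$ be cone orbifolds whose singular sets are nonempty, have even Euler
characteristics, and satisfy $[\Sigma_1]^2=[\Sigma_2]^2$. Then
$\delta(X_1)=\delta(X_2)$.
\end{proposition}

\begin{proof}
A sum at two singular points preserves $[\Sigma]^2$ and lowers $\chi(\Sigma)$ by
$2$. By Lemma \ref{sum} and Proposition \ref{three}, it changes $\delta$ by
\[
-7+15-4\cdot2=0.
\]
Use such sums to make each $\Sigma_i$ connected, and one more to make it
non-orientable. The latter is possible because composing one of the two charts
with $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ keeps the orientation of $X_i$ and
reverses the local orientation of $\Sigma_i$. Further sums make the two even
Euler characteristics equal. We may thus assume that $\Sigma_1$ and $\Sigma_2$
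are connected and diffeomorphic.

A plane bundle with oriented total space over a closed connected surface $\Sigma$
is determined by its Euler number: it splits as $\RR\oplus\Lambda^2T\Sigma$ off a
disc, and the Euler number is the winding number of the gluing along the boundary
of the disc. So the two normal bundles are isomorphic, compatibly with the
orientations of their total spaces.

The normal exponential map identifies a neighborhood of $\Sigma_i$ in $X_i$ with
a bundle of cones $D^2/\ZZ_p$, with structure group $\mathrm{O}(2)/\ZZ_p$. The map
\eqref{unwrap} identifies this group with $\mathrm{O}(2)$ and turns the cone
bundle into the normal disc bundle of $\Sigma_i$ in $M_i$. Consequently the same
cone bundle $B$ and the same disc bundle $B'$ serve for $i=1,2$:
\[
X_i=A_i\cup B,\qquad M_i=A_i\cup B',
\]
where $A_i$ is the exterior of $\Sigma_i$. Lemma \ref{excision} gives
$I(X_1)-I(M_1)=I(X_2)-I(M_2)$, and the other two terms of $\delta$ agree already.
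\end{proof}

\subsection{An example with nonzero self-intersection}

\begin{lemma}\label{example}
There is a cone orbifold $X_0$ with $\chi(\Sigma_0)=0$, $[\Sigma_0]^2=-6$ and
$\delta(X_0)=0$.
\end{lemma}

\begin{proof}
The map $[z_0:z_1:z_2]\mapsto[z_0^p:z_1^p:z_2^p]$ identifies the underlying space
of $\CPb/\Gamma_2$ with $\CPb$. The singular set consists of the three coordinate
lines, each a sphere with normal Euler number $-1$. The local group is $\Gamma_2$
at the three points where they cross, and $\Gamma_1$ elsewhere on the lines.

Take two copies of this orbifold, and sum each crossing point of the first with
the corresponding point of the second. No crossings remain, so the result $X_0$
is a cone orbifold. By Lemma \ref{sum}, $\Sigma_0$ is obtained from six spheres by
attaching six tubes, so $\chi(\Sigma_0)=0$, and $[\Sigma_0]^2=-6$. The same lemma
and Proposition \ref{three} give
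\[
I(X_0)=2\cdot2-3\cdot3=-5,\qquad I(M_0)=2\cdot8-3\cdot15=-29.
\]
Hence $\delta(X_0)=-5+29+0-24=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the cone orbifold defined by $g$. Put $k=[\Sigma]^2$ and choose an
integer $b>|k|$. Compare the disjoint union of $6$ copies of $X$ and $b+k$ copies
of $X_0$ with the disjoint union of $b$ copies of $X_0$. Both singular sets are
nonempty, have even Euler characteristic, and have self-intersection $-6b$. By
Proposition \ref{reduce},
\[
6\,\delta(X)+(b+k)\,\delta(X_0)=b\,\delta(X_0),
\]
so $\delta(X)=0$ by Lemma \ref{example}. When $g$ is anti-self-dual, this is
\eqref{asd}. When $g$ is self-dual, apply \eqref{asd} to $M$ with the opposite
orientation. This changes the signs of $\tau(M)$ and $[\Sigma]^2$, and gives
\eqref{sd}.
\end{proof}

\end{document}
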